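\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathfrak p}_{\infty}}
\newcommand{\g}[1]{#1_{{\mathfrak{ge}}}}
\newcommand{\Si}[1]{S_{\infty}(#1)}
\newcommand{\cyc}{k(\Lambda_N)}
\newcommand{\Gal}{\operatorname{Gal}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Genus Fields and the Modular Law]
{Genus Fields of Abelian Function Fields and the Modular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the description, due to Maldonado, Rzedowski and
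Villa, of the genus field of a finite abelian extension of $\F_q(T)$. The
formula is a case of Dedekind's modular law, and the proof uses neither
class field theory nor Dirichlet characters.

The original statement contains a factor that makes it false for some wildly
ramified extensions. We prove the statement without this factor for all
abelian extensions, and the original statement in every case in which it is
true.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Genus theory began with Gauss's division of binary quadratic forms into
genera. In the language of fields, it studies the part of the Hilbert class
field that comes from abelian extensions of the base field. For abelian
number fields this part was found by H.W. Leopoldt \cite{Leo53} with
Dirichlet characters, and later by X. Zhang \cite{Zha85} with Hilbert's
theory of ramification.

Over $k=\F_q(T)$ one uses the Hilbert class field of M. Rosen \cite{Ros87},
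in which the infinite primes are required to split. The genus fields of
Kummer extensions of prime degree and of Artin--Schreier extensions were
computed by G. Peng \cite{Pen2003} and by S. Hu and Y. Li \cite{HuLi2010}
respectively.

M. Maldonado, M. Rzedowski and G. Villa \cite{MRV} treated an arbitrary
finite abelian extension $K/k$. They attach to $K$ a field $F$, tamely
ramified at infinity, a subfield $E$ of a cyclotomic function field, and a
group $H_1$ of automorphisms of the genus field $\g E$. The definitions are
recalled in Section \ref{S3}. Let $d=|H_1|$ and let $t$ be the degree of the
infinite primes of $K$. Their main result \cite[Theorem 4.5]{MRV} asserts
that $d\mid q-1$ and that
\begin{equation}\label{original}
\g K=\g E^{H_1}FK,\qquad [\g EFK:\g K]=d,\qquad \g EFK=\g K\F_{q^{td}}.
\end{equation}

J.F. Barreto, C. Montelongo, C.D. Reyes, M. Rzedowski and G. Villa
\cite[Theorem 2.2]{BMRRV} later dealt with tame and wild ramification
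together, without the field $F$, and obtained
\begin{equation}\label{correct}
\g K=\g E^{H_1}K,\qquad [\g EK:\g K]=d,\qquad \g EK=\g K\F_{q^{td}}.
\end{equation}
Theirs is the simplest proof that we know. It first settles the cyclotomic
case by means of the Kronecker--Weber Theorem and Dirichlet characters. It
then proves two inclusions by following ramification indices and inertia
degrees through a series of auxiliary fields. A further argument shows that
$\g EK/\g K$ is an extension of constants.

In this paper we write down the subgroups that fix these fields in one
finite abelian group. The formula for $\g K$ then becomes the single line
(\ref{main}), and the assertion on constants comes from the line
(\ref{constants}). Both are cases of the modular law. Beyond Galois theory
and Hilbert's theory, we need only the ramification of cyclotomic function
fields and the Riemann--Hurwitz formula. The Kronecker--Weber Theorem is not
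used in the proof.

The formulas (\ref{original}) and (\ref{correct}) are not equivalent, and
{\em {\rm(\ref{original})} is false in general} (Example \ref{E4.1}). We
prove (\ref{correct}) for every $K$, with $E$ and $H_1$ defined exactly as
in \cite{MRV}, and we also compute the fields that occur in
(\ref{original}) for every $K$ (Theorem \ref{T3.1}). It follows that
(\ref{original}) holds if and only if the infinite primes of $F$ and of $K$
have the same degree (Corollary \ref{C3.2}).

Our tools are classical. Working with inertia groups in place of characters
is in the spirit of \cite{Zha85}. Proposition \ref{P2.3} is the Galois
counterpart of the description of genus fields by norm groups (see
\cite{AnJa2000}). The count in Lemma \ref{L2.2} is the one that deduces the
global Kronecker--Weber Theorem from the local one
\cite[Chapter 14]{Was97}, with Minkowski's theorem replaced by its function
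field analogue (compare \cite[Proposition 3.2]{SRV}).

\section{Cyclotomic function fields}\label{S2}

Let $p$ be the characteristic of $k=\F_q(T)$ and let $\p$ be the pole of
$T$. The letter $P$ denotes a finite prime of $k$. For a finite extension
$R/k$ we write $\Si R$ for the set of primes above $\p$, and
$R_m:=R\F_{q^m}$. The degree of a prime is taken over $\F_q$.

\begin{definition}[\cite{MRV,Ros87}]\label{D2.1}
The {\em genus field} $\g R$ of a finite abelian extension $R/k$ is the
largest abelian extension of $k$ containing $R$ such that $\g R/R$ is
unramified and $\Si R$ splits completely in it. We do not require $R/k$ to
be geometric.
\end{definition}

Fix a nonzero $N\in\F_q[T]$ and integers $m,n\geq 1$. Let $\cyc$ be the
field generated by the $N$--torsion of the Carlitz module. Let $L_n$ be the
maximal $p$--extension of $k$ in the analogous field $k(\Lambda_{1/T^n})$
for the ring $\F_q[1/T]$. We use the following standard facts
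(\cite{Hay74}, \cite[Chapters 6 and 12]{Vil2006}).
\begin{itemize}
\item[(i)] The group $U:=\Gal(\cyc/k)\cong(\F_q[T]/(N))^{\ast}$ is the
direct product of the inertia groups $U_P$ of the finite primes. The inertia
group and the decomposition group of $\p$ are both equal to the image $Z$ of
$\F_q^{\ast}$ in $U$.
\item[(ii)] The extension $k_m/k$ is unramified, its group $C$ is cyclic of
order $m$, and $\p$ is inert in it.
\item[(iii)] The group $W:=\Gal(L_n/k)$ is an abelian $p$--group. In $L_n/k$
the finite primes are unramified and $\p$ is totally ramified.
\end{itemize}

Put $\Omega:=\cyc k_mL_n$. The behavior of $\p$ shows that
$\cyc\cap k_m=k$ and $\cyc_m\cap L_n=k$. Hence
\[
G:=\Gal(\Omega/k)=U\times C\times W,
\]
and we regard $U$, $C$ and $W$ as subgroups of $G$.

The inertia group of $P$ in $G$ is $U_P$, since $P$ is unramified in
$k_mL_n$. The inertia group of $\p$ lies in $ZW$ and projects onto $Z$ and
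onto $W$. These groups have coprime orders, so it equals $ZW$. The
decomposition group $D$ of $\p$ lies between $ZW$ and $ZCW$ and projects
onto $C$. Therefore
\[
D=Z\times C\times W,
\]
and the primes in $\Si\Omega$ have degree $m$.

\begin{lemma}\label{L2.2}
If $k\subseteq R\subseteq\Omega$, then $\g R\subseteq\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be a finite extension of $\Omega$ contained in $\g R\Omega$.
Then $\Omega'/k$ is abelian, $\Omega'/\Omega$ is unramified and $\Si\Omega$
splits completely in it. Thus in $\Omega'/k$ the inertia group of $P$ has
order $|U_P|$ and the wild inertia group of $\p$ has order $|W|$. The field
$k'$ fixed by all these groups satisfies $[\Omega':k']\leq|U|\,|W|$.

Let $\F_{q^r}$ be the field of constants of $k'$ and let $s=[k':k_r]$. Only
the infinite prime can ramify in $k'/k_r$, and it does so tamely. The
Riemann--Hurwitz formula gives $-2\leq 2g_{k'}-2\leq-2s+(s-1)$, so $s=1$.
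Also $r\leq m$, because $\Omega'$ has a prime of degree $m$. Hence
$[\Omega':k]\leq|U|\,|W|\,m=[\Omega:k]$, that is, $\Omega'=\Omega$.
\end{proof}

For $k\subseteq R\subseteq\Omega$ let $A_R:=\Gal(\Omega/R)$. For a subgroup
$B$ of $G$ let $B|_R$ be its image in $\Gal(R/k)$. By Galois theory,
\[
A_{RR'}=A_R\cap A_{R'},\qquad A_{R\cap R'}=A_RA_{R'},\qquad
\Gal(RR'/R')\cong A_{R'}|_R,
\]
and the subfield of $R$ fixed by $B|_R$ corresponds to $A_RB$. Dedekind's
{\em modular law} states that, for subgroups $A,B,B'$ of $G$,
\[
BB'\cap A=B(B'\cap A)\quad\text{whenever}\quad B\subseteq A.
\]

\begin{proposition}\label{P2.3}
If $k\subseteq R\subseteq\Omega$, then
$A_{\g R}=(A_R\cap D)\prod_P(A_R\cap U_P)$.
\end{proposition}

\begin{proof}
Let $R\subseteq R'\subseteq\Omega$. In $R'/R$ the primes above $P$ have
inertia group $(A_R\cap U_P)|_{R'}$, and the infinite primes have
decomposition group $(A_R\cap D)|_{R'}$. So $R'\subseteq\g R$ if and only if
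all these images are trivial. Now apply Lemma \ref{L2.2}.
\end{proof}

In particular, let $E\subseteq\cyc$, so that $A_E=B\times C\times W$ with
$B\subseteq U$. Then $A_E\cap U_P=B\cap U_P$ and $A_E\cap D=(B\cap Z)CW$.
Hence
\begin{equation}\label{cyclotomic}
A_{\g E}=\Sigma\,(B\cap Z)\,CW,\quad\text{where}\quad
\Sigma=\prod_P(B\cap U_P),
\end{equation}
and $\g E\subseteq\cyc$.

\begin{remark}\label{R2.4}
Although we will not need it, (\ref{cyclotomic}) contains the description of
$\g E$ by characters in \cite[Theorem 3.6]{MRV}. Let $X$ be the group of
characters of $U$ that are trivial on $B$, and let $X_P$ be the group of
their $P$--components. The common kernel of $Y=\prod_PX_P$ is $\Sigma$. The
characters in $Y$ that are trivial on $Z$ have common kernel $\Sigma Z$. Let
$J^{(1)}\subseteq\cyc$ be their field. Since
$\Sigma Z\cap B=\Sigma(B\cap Z)$, we get $EJ^{(1)}=\g E$.
\end{remark}

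\section{General abelian extensions}\label{S3}

Let $k\subseteq K\subseteq\Omega$. This is the hypothesis of
\cite[Theorem 4.5]{MRV}, and by \cite{Hay74} every finite abelian extension
of $k$ satisfies it for some $N$, $m$ and $n$. As in \cite{MRV}, we define
\[
F:=KL_n\cap\cyc_m,\qquad E:=F_m\cap\cyc.
\]
Let $H$ be the decomposition group of $\Si F$ in $\g EF/F$, and put
$H_1:=H|_{\g E}$ and $d:=|H|=|H_1|$. Let $t$ and $t'$ be the degrees of the
primes in $\Si K$ and in $\Si F$ respectively.

\subsection{The genus field}\label{S3.1}

Write
\[
A:=A_K,\qquad \Sigma:=\prod_P(A\cap U_P),\qquad \Delta:=A\cap D.
\]
The fields $L_n$, $\cyc_m$, $k_m$ and $\cyc$ correspond to $UC$, $W$, $UW$
and $CW$. Thus
\begin{equation}\label{FE}
A_F=(A\cap UC)\,W,\qquad A_E=(A_F\cap UW)\,CW=(A\cap U)\,CW.
\end{equation}
By Proposition \ref{P2.3} and (\ref{cyclotomic}),
\begin{equation}\label{groups}
A_{\g K}=\Sigma\Delta,\qquad A_{\g E}=\Sigma\,(A\cap Z)\,CW.
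\end{equation}

The group $H_1$ is the restriction to $\g E$ of $A_F\cap D=(A\cap ZC)W$. Fix
a power $\nu$ of $q$ divisible by $|W|$. If $\delta=zcw\in\Delta$, with
$z\in Z$, $c\in C$ and $w\in W$, then
\begin{equation}\label{power}
\delta^{\nu}=zc^{\nu}\in A\cap ZC.
\end{equation}
So $\Delta$ and its subgroup $A\cap ZC$ have the same projection to $Z$.
Since $CW$ fixes $\g E$, it follows that
\[
H_1=\Delta|_{\g E}\subseteq Z|_{\g E}.
\]
In particular $H_1$ is cyclic and $d\mid q-1$.

The field $\g E^{H_1}$ therefore corresponds to
$A_{\g E}\Delta=\Sigma\Delta CW$. We have $\Sigma\Delta\subseteq A$ and
$CW\cap A\subseteq\Delta$, so the modular law gives
\begin{equation}\label{main}
A_{\g E^{H_1}K}=\Sigma\Delta CW\cap A=\Sigma\Delta\,(CW\cap A)
=\Sigma\Delta=A_{\g K}.
\end{equation}
That is, $\g K=\g E^{H_1}K$.

\subsection{Extensions of constants}\label{S3.2}

The extension $K_r/K$ is unramified, and $\Si K$ splits completely in it
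exactly when $\F_{q^r}$ lies in the residue field $\F_{q^t}$. So the field
of constants of $\g K$ is $\F_{q^t}$ (this is the argument of
\cite[Lemma 4.1]{MRV}). Hence the extension of constants of $\g K$ of degree
$u$ is $\g K\F_{q^{tu}}$, and its infinite primes have degree $tu$.

By the modular law, and because $|Z|$ and $|W|$ are coprime,
\begin{equation}\label{constants}
A_{\g Kk_m}=\Sigma\Delta\cap UW=\Sigma\,(A\cap ZW)
=\Sigma\,(A\cap Z)(A\cap W).
\end{equation}
This group is contained in $A_{\g E}$ and in $A_F$, by (\ref{groups}) and
(\ref{FE}). Thus $\g E$ and $F$ lie in $\g Kk_m$, and so $\g E\g K$ and
$F\g K$ are extensions of constants of $\g K$. Since $\Sigma$ fixes $\g E$
and $F$, their Galois groups over $\g K$ are isomorphic to
$\Delta|_{\g E}=H_1$ and to $\Delta|_F$. By (\ref{main}) the first extension
equals $\g EK$. Therefore
\[
\g EK=\g K\F_{q^{td}},
\]
which completes the proof of (\ref{correct}).

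To decide (\ref{original}) we need the degree $u$ of $F\g K/\g K$. By
(\ref{power}), $\delta^{\nu}$ fixes $F$ for all $\delta\in\Delta$, so $u$ is
a power of $p$. Next, $K\subseteq FL_n$, because $A_F\cap UC=A\cap UC$. The
primes in $\Si F$ are totally ramified in $FL_n/F$, since $\p$ is tame in
$F$ and totally ramified in the $p$--extension $L_n$. Hence the primes in
$\Si{FK}$ have degree $t'$. They split completely in $F\g K$, and so
$tu=t'$. Thus $F\g K=\g K\F_{q^{t'}}$. As $\gcd(u,d)=1$, the composite of
this field with $\g EK$ is $\g K\F_{q^{t'd}}$.

This establishes our main result.

\begin{theorem}\label{T3.1}
Let $k\subseteq K\subseteq\cyc\F_{q^m}L_n$, $F=KL_n\cap\cyc\F_{q^m}$ and
$E=F\F_{q^m}\cap\cyc$. Let $H$ be the decomposition group of $\Si F$ in
$\g EF/F$, $H_1=H|_{\g E}$ and $d=|H|$. Let $t$ and $t'$ be the degrees of
the infinite primes of $K$ and of $F$. Then:
\begin{itemize}
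\item[(a)] $\g K=\g E^{H_1}K$, and its field of constants is $\F_{q^t}$.
\item[(b)] $H$ is cyclic, $d\mid q-1$, and $\g EK=\g K\F_{q^{td}}$ is the
extension of constants of $\g K$ of degree $d$.
\item[(c)] $t'=tp^a$ for some $a\geq 0$, and
\[
\g E^{H_1}FK=\g K\F_{q^{t'}},\qquad \g EFK=\g K\F_{q^{t'd}}
\]
are the extensions of constants of $\g K$ of degrees $p^a$ and $p^ad$.
\hfill\qed
\end{itemize}
\end{theorem}

\begin{corollary}\label{C3.2}
If $t'=t$, the three equalities in {\rm(\ref{original})} hold. If
$t'\neq t$, all three fail. We have $t'=t$ whenever $\p$ is tamely ramified
in $K/k$ or $p\nmid m/t$.
\end{corollary}

\begin{proof}
The first two assertions follow from (c). In the tame case $W\subseteq A$,
so $A_F=A$ by (\ref{FE}) and $F=K$. Finally $t'\mid m$, so $p^a$ divides
$m/t$.
\end{proof}

\begin{remark}\label{R3.3}
The same groups give the other assertions of \cite[Theorem 2.2]{BMRRV}. The
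field $Kk_mL_n\cap\cyc$ used there corresponds to $(A\cap U)CW$, so it is
$E$. The decomposition group of $\Si K$ in $\g EK/K$ is
$\Delta|_{\g EK}=\Gal(\g EK/\g K)$, which restricts isomorphically onto
$H_1$. Since $A_E\cap D\subseteq A_{\g E}$, the group $H_1$ restricts
isomorphically onto $H_2:=\Delta|_E$. So $d$ is the inertia degree of
$\Si K$ in the unramified extension $EK/K$. Finally, the computations
(\ref{main}) and (\ref{constants}) with $A\cap U$ in place of $\Sigma$ show
that $E^{H_2}K$ corresponds to $(A\cap U)\Delta$ and that
$E\subseteq(E^{H_2}K)_m$. Hence $EK/E^{H_2}K$ is an extension of constants
of degree $|H_2|=d$.
\end{remark}

\section{Applications}\label{S4}

\subsection{Extensions tamely ramified at infinity}\label{S4.1}

Here $W\subseteq\Delta$ and $F=K$. By (\ref{groups}) the field $\g Ek_m$
corresponds to $\Sigma(A\cap Z)W$, and the product of this group with
$\Delta$ is $\Sigma\Delta$. So, if ${\mathfrak D}$ is the decomposition
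group of $\Si K$ in $\g Ek_m/K$, then
\[
\g K=\g E^{H_1}K=(\g EK)^H=(\g Ek_m)^{\mathfrak D}.
\]
This is \cite[Theorem 4.2]{MRV}, which needs no correction.

\subsection{An Artin--Schreier extension}\label{S4.2}

The case $t'\neq t$ occurs in every characteristic. The field below is taken
from \cite[Section 3]{BMRRV}, where its genus field is computed and it
serves to show that the least possible $m$ can exceed $td$.

\begin{example}\label{E4.1}
Let $q=p$. Choose $\lambda_1,\lambda_2\in\Lambda_{1/T^2}$ with
$\lambda_1^{p-1}=-1/T$ and $\lambda_2^p+\lambda_2/T=\lambda_1$. Then
$y=\lambda_2/\lambda_1$ satisfies $y^p-y=-T$, and $L_2=k(y)$. Let
\[
K=k(x),\qquad x^p-x=1-T.
\]
Since $(x-y)^p-(x-y)=1$, we have $k(x-y)=k_p$ and $KL_2=k_pL_2$. So we may
take any $N$, any $n\geq2$ and any multiple $m$ of $p$, and in each case
$F=k_p$, $E=\g E=k$ and $d=1$.

The extension $K/k$ is geometric and totally ramified at $\p$. Thus $t=1$,
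while $t'=p$. The first formula in (\ref{original}) would give
$\g K=K\F_{p^p}$. This contradicts Definition \ref{D2.1}, since the infinite
prime of $K$ is inert in $K\F_{p^p}$. Theorem \ref{T3.1} gives $\g K=K$.
\end{example}

\begin{remark}\label{R4.2}
The step that fails in \cite[Section 4.2]{MRV} is the inference that $\Si K$
splits completely in $FK/K$. That extension is unramified, but, as we saw in
Section \ref{S3.2}, the inertia degree of $\Si K$ in it is $t'/t$.
\end{remark}

\end{document}
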